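\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|{#1}\|}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\title{A Sharp Lax Equivalence Theorem for\\
Hyperbolic Relaxation Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

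\begin{document}
\maketitle

\begin{abstract}
  This paper determines exactly when the slow variables of a linear
  relaxation system with constant coefficients converge in $L^2$ in the
  zero relaxation limit. Convergence is equivalent to the boundedness of
  the slow variables alone, together with an algebraic consistency
  condition, which is automatic when the imaginary eigenvalues of the
  source matrix are semi-simple. The fast variables may be unbounded.
  Whenever convergence takes place, the error for $H^s$ data is
  $\cO((\eps(1+t))^{s/2})$ for $0\le s\le 2$, and this bound is optimal.
  Jin and Li proved convergence under the strictly stronger condition of
  stiff well-posedness, and obtained the bound $\cO(e^t\eps|\log\eps|)$
  for $H^2$ data under a further hypothesis.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the linear relaxation system
\begin{equation}\label{eq:sys}
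  \partial_t U+\sum_{j=1}^d A_j\partial_{x_j}U=\frac1\eps QU,
  \qquad U(0,x)=U_0(x),
\end{equation}
where $t\ge0$, $x\in\bR^d$, $\eps>0$, and $A_j,Q\in\bC^{n\times n}$ are
constant. When zero is a semi-simple eigenvalue of $Q$, one can choose
coordinates in which
\begin{equation}\label{eq:block}
  Q=\begin{pmatrix}0&0\\0&B\end{pmatrix},\quad \det B\ne0,\qquad
  A_j=\begin{pmatrix}A_{j,11}&A_{j,12}\\A_{j,21}&A_{j,22}\end{pmatrix},
  \qquad U=\begin{pmatrix}u\\v\end{pmatrix}.
\end{equation}
As $\eps\to0$, the \textit{slow variables} $u=u^\eps$ are expected to
approach the solution of the \textit{reduced system}
\begin{equation}\label{eq:reduced}
  \partial_t\breve u+\sum_{j=1}^dA_{j,11}\partial_{x_j}\breve u=0,
  \qquad \breve u(0,x)=u_0(x),
\end{equation}
while the \textit{fast variables} $v$ may decay or oscillate.

The dissipative theory of this limit was developed by T.-P.~Liu
\cite{Liu}, by G.-Q.~Chen, C.~D.~Levermore and T.-P.~Liu \cite{CLL}, and by
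W.-A.~Yong \cite{Yong99,Yong01}, and it underlies the relaxation schemes
of \cite{JinXin}. For symmetric oscillatory problems we refer to
H.-O.~Kreiss \cite{Kreiss}, and for abstract semigroups to T.~G.~Kurtz
\cite{Kurtz}. J.~Lorenz and H.~J.~Schroll \cite{LS97,LS99} proved
convergence and constructed asymptotic expansions for \eqref{eq:sys} under
two assumptions. The first is \textit{stiff well-posedness}, an $L^2$
bound for the whole solution that is uniform in $\eps$. The second is that
$B$ has no imaginary eigenvalues. Z.~Jin and R.~Li \cite{JL} showed that
the slow variables converge without the second assumption, and interpreted
this as an analogue of the Lax equivalence theorem \cite{Lax}. Assuming in
addition that the fast diagonal block of \eqref{eq:sys} is stiffly
well-posed by itself, they proved for small $\eps$ that
\begin{equation}\label{eq:JL}
  \norm{u^\eps(t)-\breve u(t)}_{L^2}
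  \le Ce^t\eps|\log\eps|\,\norm{U_0}_{H^2}.
\end{equation}
At a fixed frequency, the problem is a strong-coupling limit for matrices.
For that limit, D.~Burgarth et al.\ \cite{BFNPY} obtained errors of order
$\eps$ when $e^{tQ}$ is bounded. Their constants are exponential in the
size of the perturbation in general, and quadratic for quantum dynamical
semigroups, where the whole evolution is bounded.

These results leave two questions open. Stiff well-posedness constrains
all the variables, whereas the conclusion involves only the slow ones.
Which condition is both necessary and sufficient for that conclusion? And
what is the true rate of convergence?

This paper answers both questions for arbitrary matrices of the form
\eqref{eq:block}. We show that the slow variables converge if and only if
they are bounded and finitely many algebraic identities hold. Convergence
at a single time already implies
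\[
  \norm{u^\eps(t)-\breve u(t)}_{L^2}
  \le C\big(\eps(1+t)\big)^{s/2}\norm{U_0}_{H^s},\qquad 0\le s\le2,
\]
for all $t$ and $\eps$, and we prove matching lower bounds. For stiffly
well-posed systems, the upper bound can also be obtained by a short
corrector argument of classical type. The difficulty in the general case
is that nothing is known about the size of the fast variables. To overcome
it, we cancel from the resolvent the modes that the slow variables do not
see. We then show that a stability bound at real frequencies extends to a
complex neighborhood of the right size. Cauchy's inequalities give the
error estimate, and in fact an expansion to all orders.

Section~\ref{sec:prelim} sets up the notions of stability and consistency
and states the results, which are proved in Section~\ref{sec:proof}.
Section~\ref{sec:concl} concludes the paper. Appendix~\ref{app:kreiss}
proves the form of the Kreiss matrix theorem that we use, and
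Appendix~\ref{app:ex} separates the various conditions by examples.

\section{Preliminaries}\label{sec:prelim}

This section describes stability for a part of the solution and then
presents the main results. We write $\bH=\{z\in\bC:\Re z>0\}$,
$\bD=\{\rho\in\bC:|\rho|<1\}$, and
\[
  A(\xi)=\sum_{j=1}^d\xi_jA_j,\qquad H(\xi,\eta)=\eta Q-iA(\xi).
\]
The blocks of these matrices are $A_{kl}(\xi)$ and $H_{kl}$. The $H^s$
norm is defined by the Fourier weight
$\langle\xi\rangle^s=(1+|\xi|^2)^{s/2}$. The notation $X\asymp Y$ means
that $X/Y$ lies between two positive constants.

\subsection{Kreiss matrix theorem}

Let $L$ be a matrix with $n$ columns and $J$ a matrix with $n$ rows. They
select the observed components and the admissible data, respectively.

\begin{definition}[$(L,J)$-stability]
  System \eqref{eq:sys} is \textit{$(L,J)$-stable} if
  \[
    \sup\big\{\norm{Le^{tH(\xi,\eta)}J}:
    t\ge0,\ \xi\in\bR^d,\ \eta\ge0\big\}<+\infty.
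  \]
\end{definition}

For $L=J=I$, the Kreiss matrix theorem \cite{KL} expresses this property
as a resolvent bound. We use the proof by R.~J.~LeVeque and
L.~N.~Trefethen \cite{LT} (see also \cite{Spijker}), which applies to each
matrix entry separately.

\begin{lemma}\label{lem:kreiss}
  Let $t>0$. Let $F$ be a rational function of degree at most $n$ that
  vanishes at infinity and has no poles in $\Re z\ge1/t$. Then its inverse
  Laplace transform $f$ satisfies
  \[
    |f(t)|\le\frac{4n}{t}\sup_{\Re z=1/t}|F(z)|.
  \]
\end{lemma}

\begin{proposition}\label{prop:kreiss}
  For arbitrary $A_j$, $Q$, $L$ and $J$, the following are equivalent.
  \begin{enumerate}[label={\rm(\roman*)}]
    \item System \eqref{eq:sys} is $(L,J)$-stable.
    \item There is a constant $K$ such that, for each $\xi\in\bR^d$, the
      rational function $L(zI-H(\xi,1))^{-1}J$ has no poles in $\bH$ and
      \begin{equation}\label{eq:res}
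        \norm{L(zI-H(\xi,1))^{-1}J}\le K/\Re z,\qquad z\in\bH.
      \end{equation}
    \item For some $\eta_0>0$, the matrices $Le^{H(\xi,\eta)}J$ are
      uniformly bounded for $\xi\in\bR^d$ and $\eta\ge\eta_0$.
  \end{enumerate}
\end{proposition}

Both statements are proved in Appendix~\ref{app:kreiss}. The part of the
resolvent in \eqref{eq:res} that is homogeneous of degree $k$ in $\xi$ is
\begin{equation}\label{eq:Rk}
  R_k(z,\xi)=L(zI-Q)^{-1}\big[-iA(\xi)(zI-Q)^{-1}\big]^kJ.
\end{equation}

\subsection{Stability conditions}

\textit{Stiff well-posedness} is $(I,I)$-stability. A first-order system
with symbol $A(\xi)$ is \textit{strongly hyperbolic} if $e^{-iA(\xi)}$ is
bounded on $\bR^d$. The additional hypothesis under which \eqref{eq:JL} is
proved in \cite{JL} is
\begin{equation}\label{eq:F2}
  \sup\big\{\norm{e^{tH_{22}(\xi,\eta)}}:
  t\ge0,\ \xi\in\bR^d,\ \eta\ge0\big\}<+\infty.
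\end{equation}

We assume only the form \eqref{eq:block}, which serves to define the
reduced system. Put $\Pi=(I\ \ 0)$, so that $u=\Pi U$. The initial data
take values in a fixed subspace $V\subset\bC^n$, and $J$ is a matrix whose
columns form an orthonormal basis of $V$. The main cases are general data,
$V=\bC^n$, and equilibrium data, $V=\ker Q$. The functions $u^\eps(t)$ and
$\breve u(t)$ are defined by their Fourier transforms
\[
  \Pi e^{tH(\xi,1/\eps)}\hat U_0(\xi)\qquad\text{and}\qquad
  e^{-itA_{11}(\xi)}\Pi\hat U_0(\xi).
\]
These need not be square integrable a priori, so $L^2$ norms are allowed
to be infinite.

\begin{definition}[Slow stability and consistency]
  System \eqref{eq:sys} is \textit{slowly stable} on $V$ if it is
  $(\Pi,J)$-stable. It is \textit{consistent} on $V$ if, with $L=\Pi$ in
  \eqref{eq:Rk},
  \begin{equation}\label{eq:cons}
    \Res_{z=\lambda}\,(z-\lambda)^jR_j(z,\xi)=0
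  \end{equation}
  for all $\lambda\in\spec(B)\cap i\bR$, $0\le j<n$ and $\xi\in\bR^d$.
\end{definition}

\begin{remark}\label{rmk:auto}
  Consistency is automatic if the imaginary eigenvalues of $B$ are
  semi-simple. Indeed, $\Pi(zI-Q)^{-1}=z^{-1}\Pi$, so $R_j$ then has a
  pole of order at most $j$ at each of them. This covers every system for
  which $e^{tQ}$ is bounded for $t\ge0$. In particular, stiffly well-posed
  systems are slowly stable and consistent on every $V$.
\end{remark}

We can now state the equivalence theorem.

\begin{theorem}\label{thm:main}
  For any matrices of the form \eqref{eq:block} and any subspace $V$, the
  following are equivalent.
  \begin{enumerate}[label={\rm(\alph*)}]
    \item There is $t_0>0$ such that, for every $U_0\in L^2(\bR^d;V)$, one
      has $\breve u(t_0)\in L^2$ and $u^\eps(t_0)\to\breve u(t_0)$ in
      $L^2$ as $\eps\to0$.
    \item System \eqref{eq:sys} is slowly stable and consistent on $V$.
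    \item There is a constant $C$ such that
      $\norm{\breve u(t)}_{L^2}\le C\norm{U_0}_{L^2}$ and
      \begin{equation}\label{eq:rate}
        \norm{u^\eps(t)-\breve u(t)}_{L^2}
        \le C\big(\eps(1+t)\big)^{s/2}\norm{U_0}_{H^s}
      \end{equation}
      for all $t\ge0$, $\eps>0$, $s\in[0,2]$ and $U_0\in H^s(\bR^d;V)$.
  \end{enumerate}
  In this case, the convergence for $L^2$ data is uniform on bounded time
  intervals. If moreover $V\supset\ker Q$, then \eqref{eq:reduced} is
  strongly hyperbolic.
\end{theorem}

\begin{remark}
  For $s=2$, estimate \eqref{eq:rate} removes the logarithm from
  \eqref{eq:JL}, replaces $e^t$ by $1+t$, and dispenses with
  \eqref{eq:F2}. Example~\ref{ex:F2} shows that \eqref{eq:F2} does not
  follow from stiff well-posedness. Examples~\ref{ex:weak}
  and~\ref{ex:cons} show that stiff well-posedness is itself not necessary
  for (a), even for general data. Example~\ref{ex:cons} also shows that
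  consistency cannot be omitted from (b).
\end{remark}

Theorem~\ref{thm:main} rests on an expansion that holds for any stable
part of the solution. Let $\Lambda=\spec(Q)\cap i\bR$. For
$\lambda\in\Lambda$ and $k\ge0$, define the profiles and initial layers
\begin{align}
  \Phi_{\lambda,k}(t,\xi)&=\sum_{j=0}^\infty\frac{t^j}{j!}
  \Res_{z=\lambda}\,(z-\lambda)^jR_{j+k}(z,\xi),\label{eq:Phi}\\
  \Psi_k(\tau,\xi)&=\sum_{\nu\in\spec(Q),\ \Re\nu<0}\ 
  \Res_{z=\nu}\,e^{\tau z}R_k(z,\xi).\notag
\end{align}

\begin{theorem}\label{thm:exp}
  Let $A_j$, $Q$, $L$ and $J$ be arbitrary, and let \eqref{eq:sys} be
  $(L,J)$-stable. Then the series \eqref{eq:Phi} converge, and there is a
  constant $C$ such that
  \begin{multline}\label{eq:exp}
    \bigg\|Le^{tH(\xi,1/\eps)}J-\sum_{k=0}^{N-1}\eps^k
    \Big(\sum_{\lambda\in\Lambda}e^{\lambda t/\eps}\Phi_{\lambda,k}(t,\xi)
    +\Psi_k(t/\eps,\xi)\Big)\bigg\|\\
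    \le C^{N+1}\big(\eps|\xi|+\eps t|\xi|^2\big)^N
  \end{multline}
  for all $N\ge1$, $t\ge0$, $\xi\in\bR^d$ and $\eps>0$. Moreover,
  $\norm{\Phi_{\lambda,0}(t,\xi)}\le C$, and $\Phi_{\lambda,0}$ vanishes
  identically if the first $n$ terms of its series do.
\end{theorem}

\begin{remark}
  For $L=J=I$, the theorem also describes the fast variables of a stiffly
  well-posed system. In that case
  $\Phi_{\lambda,0}=e^{-itP_\lambda A(\xi)P_\lambda}P_\lambda$, where
  $P_\lambda$ is the spectral projection of $Q$. The case $L=J=I$, $N=1$
  is essentially the bound given in \cite{BFNPY} for quantum dynamical
  semigroups. For expansions of stiffly well-posed systems without
  oscillations, see \cite{LS99}.
\end{remark}

To discuss optimality, we take $V=\bC^n$ and set
\[
  \cE_s(t,\eps)=\sup_{\norm{U_0}_{H^s}\le1}
  \norm{u^\eps(t)-\breve u(t)}_{L^2},\qquad
  D(\xi)=A_{12}(\xi)B^{-1}A_{21}(\xi).
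\]
The matrix $D$ is the first Chapman--Enskog correction. We exclude the
trivial case $A_{12}\equiv0$, in which $u^\eps=\breve u$.

\begin{theorem}\label{thm:opt}
  Let the conditions of Theorem~\ref{thm:main} hold with $V=\bC^n$, and
  let $A_{12}\not\equiv0$.
  \begin{enumerate}[label={\rm(\roman*)}]
    \item For each $s\ge0$ there is an exponent $\theta(s)$ such that, as
      $\eps\to0$,
      \[
        \sup_{0\le t\le1}\cE_s(t,\eps)\asymp\eps^{\theta(s)},\qquad
        \min\{s/2,1\}\le\theta(s)\le\min\{s,1\}.
      \]
  \end{enumerate}
  If \eqref{eq:sys} is stiffly well-posed, the following also hold.
  \begin{enumerate}[label={\rm(\roman*)},start=2]
    \item For all $t\ge0$, $\eps>0$, $u_0\in H^2$ and $v_0\in H^1$,
      \[
        \norm{u^\eps(t)-\breve u(t)}_{L^2}\le
        C\eps\big(t\norm{\Delta u_0}_{L^2}+\norm{\nabla v_0}_{L^2}\big).
      \]
    \item Suppose that $PD(\omega)P\ne0$ for some unit vector $\omega$ and
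      the spectral projection $P$ of some eigenvalue of $A_{11}(\omega)$.
      Then there is $\eps_0>0$ such that, for each $s\ge0$,
      \[
        \cE_s(t,\eps)\asymp\min\{1,\eps t\}^{\min\{s/2,1\}}
        \qquad\text{uniformly in } t\ge1,\ 0<\eps\le\eps_0.
      \]
      If there are no such $\omega$ and $P$, then $\theta(s)>s/2$ for
      $0<s<2$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  By (i), the exact order never contains a logarithm, and for $s\ge2$ it
  is $\eps$ for every nontrivial convergent system. The hypothesis of
  (iii) holds whenever $\tr D\not\equiv0$, for instance when the $A_j$ are
  Hermitian and $B+B^*<0$. Hence the power of $\eps$, the growth in $t$
  and the regularity in \eqref{eq:rate} are all optimal. The exponent
  $s/2$ is the one known for first-order difference schemes \cite{BTW}.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

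We prove Theorem~\ref{thm:exp} first, and then Theorems~\ref{thm:main}
and~\ref{thm:opt}.

\subsection{Basic ideas in the proof}

Write $\xi=|\xi|\omega$ with $|\omega|=1$, and put
\begin{equation}\label{eq:scale}
  \rho=\eps|\xi|,\qquad\tau=t/\eps,\qquad\sigma=\rho\tau=t|\xi|,\qquad
  H_\rho=Q-i\rho A(\omega).
\end{equation}
Then $tH(\xi,1/\eps)=\tau H_\rho$, and the small parameter in
\eqref{eq:exp} is $\rho(1+\sigma)$. For small $\rho$, the eigenvalues of
$H_\rho$ cluster around those of $Q$. We show that the cluster at
$\lambda\in\Lambda$ contributes a term
$e^{\lambda\tau}g_\lambda(\sigma,\rho)$ to $Le^{\tau H_\rho}J$, with
$g_\lambda$ holomorphic. The expansion follows once $g_\lambda$ is bounded
on the complex disc $|\rho|\le c/(1+\sigma)$, uniformly in $\omega$.

There are two obstacles. For $\sigma>0$, stability controls $g_\lambda$
only for $\rho>0$, since negative $\rho$ corresponds to negative time.
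Also, eigenvalues may cross as $\omega$ varies, so expansions of
individual eigenvalues are not uniform. We therefore work with the
denominator of the Laplace transform of $g_\lambda$, after cancelling
common factors (Lemma~\ref{lem:reduce}). Its roots lie in the left
half-plane for $\rho>0$ and in the right half-plane for $\rho<0$. This
forces the denominator to vary slowly in $\rho$ (Lemma~\ref{lem:poly}).
The one-sided bound then extends to a disc (Lemma~\ref{lem:disc}), which
gives the low-frequency estimate (Lemma~\ref{lem:low}). At high
frequencies, stability itself suffices.

\subsection{Basic estimates of polynomials}

Let $\Omega$ be $\bD$ or $\bC$. A \textit{fraction over $\Omega$} is a
quotient $a(z,\rho)/p(z,\rho)$ of polynomials in $z$ whose coefficients
are holomorphic in $\rho\in\Omega$, with $p$ monic and $\deg a<\deg p$. We
allow $a=0$, $p=1$.

\begin{lemma}\label{lem:reduce}
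  Every fraction $a_0/p_0$ over $\Omega$ equals a fraction $a/p$ over
  $\Omega$ such that $p(\cdot,\rho)$ divides $p_0(\cdot,\rho)$ for all
  $\rho$ and, for $\rho$ outside a discrete set, every root of
  $p(\cdot,\rho)$ is a pole of the fraction.
\end{lemma}

\begin{proof}
  Let $q$ be the monic greatest common divisor of $a_0$ and $p_0$ over the
  field of meromorphic functions on $\Omega$. Away from the poles of its
  coefficients, the roots of $q$ are roots of $p_0$. These coefficients
  are therefore locally bounded, hence holomorphic. Since $q$ is monic,
  $a=a_0/q$ and $p=p_0/q$ have holomorphic coefficients too. A B\'ezout
  identity with meromorphic coefficients shows that $a$ and $p$ have no
  common root for $\rho$ outside a discrete set.
\end{proof}

In the next two lemmas, $p(z,\rho)$ is monic of degree $m$ in $z$, where
$1\le m\le n$. Its coefficients are holomorphic and bounded by $M$ in
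$\bD$, and
\begin{equation}\label{eq:sign}
  \rho\,\Re\mu\le0\qquad\text{whenever }-1<\rho<1\text{ and }p(\mu,\rho)=0.
\end{equation}
By continuity, all roots of $p(\cdot,0)$ are imaginary.

For hyperbolic polynomials, estimates like the following one are known in
connection with Bronshtein's theorem \cite{Bron,Waka}. We give a direct
proof in that case, and reduce \eqref{eq:sign} to it by the classical
Hermite--Biehler argument.

\begin{lemma}\label{lem:poly}
  There is $c=c(n,M)\in(0,\frac12]$ such that
  \[
    \Big|\frac{p(z,\rho)}{p(z,0)}-1\Big|\le\frac12
  \]
  whenever $0<\gamma\le1$, $\Re z\ge\gamma$, $\rho\in\bC$ and
  $|\rho|\le c\gamma$.
\end{lemma}

\begin{proof}
  First let $q(z,\rho)$ be monic of degree $m$, with coefficients
  holomorphic and bounded by $2M$ in $\bD$, and suppose that its roots
  $\mu_j(\rho)$ are imaginary for real $\rho$. They satisfy
  $|\mu_j|\le M_1:=1+2M$. The function $\phi=\max_j\Re\mu_j$ is
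  continuous. Outside a discrete set, it is locally a maximum of harmonic
  functions. Hence it is subharmonic. Since $\phi\le M_1$ and $\phi=0$ on
  $(-1,1)$, the maximum principle in each half-disc gives
  \[
    \phi(\rho)\le\frac{2M_1}{\pi}\Big|\arg\frac{1+\rho}{1-\rho}\Big|
    =\frac{2M_1}{\pi}\arctan\frac{2|\Im\rho|}{1-|\rho|^2}\le2M_1|\rho|,
    \qquad|\rho|\le\tfrac12.
  \]
  Thus each $z-\mu_j(\rho)$ has positive real part for
  $|\rho|<r:=\gamma/(2M_1)$. With the principal branch,
  $\ell(\rho)=\sum_j\log(z-\mu_j(\rho))$ is a continuous logarithm of
  $q(z,\rho)$ in this disc. It is therefore holomorphic, and
  $|\Im\ell|\le n\pi/2$. The Borel--Carath\'eodory inequality gives
  $|\ell(\rho)-\ell(0)|\le2n\pi|\rho|/(r-|\rho|)$. Consequently, for a
  small $c=c(n,M)$,
  \begin{equation}\label{eq:q}
    \Big|\frac{q(z,\rho)}{q(z,0)}-1\Big|\le\frac14,\qquad|\rho|\le c\gamma.
  \end{equation}

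  Now define the monic polynomials
  \[
    p^*(z,\rho)=(-1)^m\,\overline{p(-\bar z,\bar\rho)},\qquad
    q_\pm=\frac{1\pm i}{2}\,p+\frac{1\mp i}{2}\,p^*.
  \]
  Their coefficients are holomorphic and bounded by $2M$. Fix a real
  $\rho$, and let $\mu_j$ be the roots of $p$. The roots of $p^*$ are then
  $-\bar\mu_j$. If all $\mu_j$ are imaginary, then $q_\pm=p^*=p$. This
  happens in particular at $\rho=0$. Otherwise, for $\Re z\ne0$, the
  numbers
  \[
    |z-\mu_j|^2-|z+\bar\mu_j|^2=-4\,\Re z\,\Re\mu_j
  \]
  are not all zero, and by \eqref{eq:sign} they are all nonnegative or all
  nonpositive. Hence $|p(z,\rho)|\ne|p^*(z,\rho)|$, and so
  $q_\pm(z,\rho)\ne0$. In both cases $q_\pm$ has only imaginary roots, so
  \eqref{eq:q} applies to $q_\pm$. The lemma follows from
  $p=\frac{1-i}{2}q_++\frac{1+i}{2}q_-$ and $q_\pm(z,0)=p(z,0)$.
\end{proof}

\subsection{Stability at complex frequencies}

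The next lemma turns a resolvent bound for $\rho>0$ into a bound on a
complex disc.

\begin{lemma}\label{lem:disc}
  Let $G=a/p$ be a fraction over $\bD$, with $p$ as above. Suppose that
  the coefficients of $a$ are bounded by $M$, and that
  \[
    |G(z,\rho)|\le M/\Re z,\qquad z\in\bH,\quad0<\rho<1.
  \]
  Then the inverse Laplace transform $g(\sigma,\rho)$ of $G(\cdot,\rho)$
  is holomorphic on $\bC\times\bD$, and
  \[
    |g(\sigma,\rho)|\le C,\qquad\sigma\ge0,\quad\rho\in\bC,\quad
    |\rho|\le\frac{c}{1+\sigma},
  \]
  where $C$ and $c>0$ depend only on $n$ and $M$.
\end{lemma}

\begin{proof}
  The roots of $p$ have modulus at most $M+1$, so
  \[
    g(\sigma,\rho)=\frac1{2\pi i}\oint_{|z|=M+2}e^{\sigma z}G(z,\rho)\,\rd z.
  \]
  This proves holomorphy, and also the bound for $\sigma\le1$.

  Let $\sigma\ge1$ and $\gamma=1/\sigma$. Take $c$ from
  Lemma~\ref{lem:poly}, and fix $z$ with $\Re z=\gamma$. That lemma and
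  the hypothesis give
  \begin{equation}\label{eq:segment}
    |a(z,\rho)|\le C\gamma^{-1}|p(z,0)|,\qquad0<\rho\le c\gamma.
  \end{equation}
  Each root $\mu$ of $p(\cdot,0)$ is imaginary, so $|z-\mu|\ge\gamma$ and
  $\gamma(1+|z|)\le(M+3)|z-\mu|$. Let $T(\rho)$ be the Taylor polynomial
  of $a(z,\cdot)$ at $0$ of degree $m-1$. Cauchy's inequalities yield
  \begin{equation}\label{eq:taylor}
    |a(z,\rho)-T(\rho)|\le C\gamma^m(1+|z|)^m\le C|p(z,0)|,
    \qquad|\rho|\le c\gamma.
  \end{equation}
  Hence $|T|\le C\gamma^{-1}|p(z,0)|$ on the segment $[0,c\gamma]$. On
  polynomials of degree less than $n$, the supremum norms over $[0,1]$ and
  over $\bD$ are equivalent. By scaling, the bound for $T$ holds on the
  whole disc $|\rho|\le c\gamma$, with a larger $C$. By \eqref{eq:taylor},
  so does \eqref{eq:segment}.

  For $|\rho|\le c\gamma$, Lemma~\ref{lem:poly} now shows that
  $G(\cdot,\rho)$ has no poles in $\Re z\ge\gamma$, and that
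  $|G(z,\rho)|\le C/\gamma$ on the line $\Re z=\gamma$.
  Lemma~\ref{lem:kreiss} completes the proof.
\end{proof}

\subsection{Low-frequency estimate}\label{sec:low}

Assume that \eqref{eq:sys} is $(L,J)$-stable. All constants below are
independent of the unit vector $\omega$. Choose $\delta>0$ such that
distinct eigenvalues of $Q$ are at least $4\delta$ apart, and such that
those outside $\Lambda$ satisfy $|\Re\lambda|\ge4\delta$. Rescaling $x$
affects only the constant in \eqref{eq:exp}, so we may assume that
\[
  \norm{A(\omega)}\,\norm{(zI-Q)^{-1}}\le\tfrac12
  \qquad\text{whenever }\operatorname{dist}(z,\spec(Q))\ge\delta.
\]
For such $z$ and for $\rho\in\bD$, the Neumann series shows that
$(zI-H_\rho)^{-1}$ is uniformly bounded, and that
\begin{equation}\label{eq:neumann}
  F(z,\rho):=L(zI-H_\rho)^{-1}J=\sum_{k\ge0}\rho^kR_k(z,\omega).
\end{equation}
For $\lambda\in\spec(Q)$, let $\Gamma_\lambda$ be the circle
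$|z-\lambda|=\delta$, and let $P_\lambda(\rho)$ be the Riesz projection of
$H_\rho$ for the eigenvalues inside it. Set
\begin{align}
  F_\lambda(z,\rho)&=L(zI-H_\rho)^{-1}P_\lambda(\rho)J,\notag\\
  f_\lambda(\tau,\rho)&=Le^{\tau H_\rho}P_\lambda(\rho)J
  =\frac1{2\pi i}\oint_{\Gamma_\lambda}e^{\tau z}F(z,\rho)\,\rd z.
  \label{eq:flambda}
\end{align}
Then $F=\sum_\lambda F_\lambda$ and
$Le^{\tau H_\rho}J=\sum_\lambda f_\lambda$. If $\Re\lambda>0$ and $\rho$
is real, then $f_\lambda=0$, because $F$ has no poles in $\bH$. If
$\Re\lambda<0$, then
\begin{equation}\label{eq:layer}
  \norm{f_\lambda(\tau,\rho)}\le Ce^{-\delta\tau},
  \qquad\tau\ge0,\quad\rho\in\bD.
\end{equation}
It remains to treat the imaginary eigenvalues, which need not be
semi-simple.

\begin{lemma}\label{lem:low}
  For each $\lambda\in\Lambda$ there is a holomorphic function $g_\lambda$
  on $\bC\times\bD$ such that
  $f_\lambda(\tau,\rho)=e^{\lambda\tau}g_\lambda(\rho\tau,\rho)$ and
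  \[
    \norm{g_\lambda(\sigma,\rho)}\le C,\qquad\sigma\ge0,\quad
    |\rho|\le\frac{c}{1+\sigma}.
  \]
  Each entry of $g_\lambda(\cdot,0)$ solves a homogeneous linear
  differential equation with constant coefficients, of order at most $n$.
\end{lemma}

\begin{proof}
  \textit{Step 1: localization.} For $|z-\lambda|\ge2\delta$ and
  $\rho\in\bD$,
  \begin{equation}\label{eq:far}
    \norm{F_\lambda(z,\rho)}=\Big\|\frac1{2\pi i}\oint_{\Gamma_\lambda}
    \frac{F(\zeta,\rho)}{z-\zeta}\,\rd\zeta\Big\|\le\frac{C}{|z-\lambda|}.
  \end{equation}
  The same estimate for the other eigenvalues shows that $F-F_\lambda$ is
  bounded for $|z-\lambda|\le2\delta$. Together with \eqref{eq:res}, these
  facts give
  \begin{equation}\label{eq:local}
    \norm{F_\lambda(z,\rho)}\le C/\Re z,\qquad z\in\bH,\quad-1<\rho<1.
  \end{equation}

  \textit{Step 2: cancellation.} From now on, $F_\lambda$ denotes a single
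  entry. Let $p_0(w,\rho)$ be the characteristic polynomial of
  $H_\rho-\lambda I$ on the range of $P_\lambda(\rho)$. Its coefficients
  are holomorphic, since the power sums
  $\tr((H_\rho-\lambda I)^kP_\lambda(\rho))$ of its roots are. By Cramer's
  rule, $p_0(w,\rho)F_\lambda(\lambda+w,\rho)$ is a polynomial in $w$ of
  lower degree. Its coefficients are holomorphic by Cauchy's formula on
  $|w|=2\delta$. Lemma~\ref{lem:reduce} gives a reduced fraction
  \[
    F_\lambda(\lambda+w,\rho)=\frac{a_1(w,\rho)}{p_1(w,\rho)},
    \qquad m:=\deg p_1\le n.
  \]
  If $m=0$, the entry vanishes, so let $m\ge1$. The roots of $p_1$ satisfy
  $|w|<\delta$ and vanish at $\rho=0$. Hence the coefficients of $p_1$ are
  bounded in $\bD$, uniformly in $\omega$. So are those of $a_1$, by
  \eqref{eq:far} on $|w|=2\delta$. By \eqref{eq:local}, the roots of $p_1$
  satisfy $\Re w\le0$ for real $\rho$ outside a discrete set. By
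  continuity, this holds for all $\rho\in(-1,1)$.

  \textit{Step 3: the roots are $\cO(\rho)$.} By Puiseux's theorem, each
  branch of roots that is not identically zero has a convergent
  parametrization
  \[
    \rho=\zeta^l,\qquad w=b\zeta^k+\cO(\zeta^{k+1}),\qquad b\ne0,
  \]
  with positive integers $k$ and $l$. On each ray $\arg\zeta=\pi j/l$, the
  parameter $\rho$ is real. Thus $\Re(be^{i\pi jk/l})\le0$ for every
  integer $j$. Repeated rotation through an angle in $(0,\pi)$ cannot
  avoid an open half-plane, so $k\ge l$. It follows that the coefficient
  of $w^{m-j}$ in $p_1$ vanishes to order at least $j$ at $\rho=0$.

  \textit{Step 4: rescaling.} Put
  \[
    p(z,\rho)=\rho^{-m}p_1(\rho z,\rho),\quad
    a(z,\rho)=\rho^{1-m}a_1(\rho z,\rho),\quad
    G=\frac ap=\rho F_\lambda(\lambda+\rho z,\rho).
  \]
  By Steps 2 and 3, the monic polynomial $p$ has holomorphic coefficients
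  and satisfies \eqref{eq:sign}. By \eqref{eq:local}, we have
  $|G(z,\rho)|\le C/\Re z$ for $z\in\bH$ and $0<\rho<1$. Hence $a(z,\rho)$
  stays bounded as $\rho\downarrow0$ for each $z\in\bH$, and so do its
  coefficients. Since they are meromorphic at $0$, they are holomorphic
  there.

  Every coefficient of $p$ or $a$ is thus a holomorphic function of the
  form $\rho^{-j}h(\rho)$, where $j\ge0$ and $h$ is a coefficient of $p_1$
  or $a_1$. By the maximum principle, it is bounded by $\sup_{\bD}|h|$.
  This bound is uniform in $\omega$, although the expansions in Step 3
  need not be.

  Lemma~\ref{lem:disc} therefore applies to $G$, and we take its inverse
  Laplace transform as the entry of $g_\lambda$. The identity
  $f_\lambda=e^{\lambda\tau}g_\lambda(\rho\tau,\rho)$ follows by a change
  of variables in the sum of residues when $\rho\ne0$, and by continuity
  when $\rho=0$. Finally, $p(\partial_\sigma,0)$ annihilates this entry of
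  $g_\lambda(\cdot,0)$.
\end{proof}

\subsection{High-frequency estimate and asymptotic expansion}

We now expand in $\rho$ and combine the two frequency regions.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
  By Lemma~\ref{lem:low}, \eqref{eq:neumann} and \eqref{eq:flambda}, we
  have for $\rho\ne0$
  \begin{align*}
    \partial_\sigma^jg_\lambda(0,\rho)
    &=\frac{\rho^{-j}}{2\pi i}\oint_{\Gamma_\lambda}
      (z-\lambda)^jF(z,\rho)\,\rd z\\
    &=\sum_{l\ge0}\rho^{l-j}\Res_{z=\lambda}\,(z-\lambda)^jR_l(z,\omega).
  \end{align*}
  Since $g_\lambda$ is holomorphic on $\bC\times\bD$, the terms with $l<j$
  vanish, the series \eqref{eq:Phi} converge, and
  \[
    g_\lambda(\sigma,\rho)=\sum_{k\ge0}\rho^k\Phi_{\lambda,k}(\sigma,\omega).
  \]
  In the same way,
  $\sum_{\Re\lambda<0}f_\lambda(\tau,\rho)=\sum_k\rho^k\Psi_k(\tau,\omega)$.
  Cauchy's inequalities, with Lemma~\ref{lem:low} and \eqref{eq:layer},
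  give
  \[
    \norm{\Phi_{\lambda,k}(\sigma,\omega)}\le Cc^{-k}(1+\sigma)^k,\qquad
    \norm{\Psi_k(\tau,\omega)}\le Ce^{-\delta\tau}.
  \]
  In the variables \eqref{eq:scale}, homogeneity of $R_k$ gives
  \[
    \rho^k\Phi_{\lambda,k}(\sigma,\omega)=\eps^k\Phi_{\lambda,k}(t,\xi),
    \qquad\rho^k\Psi_k(\tau,\omega)=\eps^k\Psi_k(t/\eps,\xi).
  \]
  In particular $\Phi_{\lambda,0}(t,\xi)=g_\lambda(\sigma,0)$, so the last
  two assertions of the theorem follow from Lemma~\ref{lem:low}.

  Let $\kappa=\rho(1+\sigma)$. We have shown that the $k$th term of the
  sum in \eqref{eq:exp} is bounded by $C_1(C_1\kappa)^k$, for some
  $C_1\ge1$. If $C_1\kappa\le\frac12$, then $\rho<1$, and the full series
  converges to $Le^{\tau H_\rho}J$. The remainder is then at most
  $2C_1(C_1\kappa)^N$. If $C_1\kappa>\frac12$, let $K$ be the stability
  bound. The left-hand side of \eqref{eq:exp} is then at most
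  \[
    K+C_1\sum_{k<N}2^{-k}(2C_1\kappa)^k\le(K+2C_1)(2C_1\kappa)^N.
  \]
  This proves \eqref{eq:exp} in both regions.
\end{proof}

\subsection{Asymptotic convergence and error estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $L=\Pi$. Then $R_0=z^{-1}\Pi J$, so $\Psi_0=0$. The function
  $z(zI-Q)^{-1}$ is holomorphic at $0$, where it equals $\Pi^*\Pi$. Hence
  \[
    \Res_{z=0}z^jR_j(z,\xi)=(-iA_{11}(\xi))^j\Pi J,\qquad
    \Phi_{0,0}(t,\xi)=e^{-itA_{11}(\xi)}\Pi J.
  \]
  Denote the symbol of the error by
  \[
    E(t,\xi,\eps)=\Pi e^{tH(\xi,1/\eps)}J-e^{-itA_{11}(\xi)}\Pi J.
  \]
  Under slow stability, Theorem~\ref{thm:exp} shows that $\Phi_{0,0}$ and
  $E$ are bounded, and that
  \begin{equation}\label{eq:E}
    E(t,\xi,\eps)=\sum_{\lambda\in\Lambda\setminus\{0\}}
    e^{\lambda t/\eps}\Phi_{\lambda,0}(t,\xi)
    +\cO\big(\eps|\xi|+\eps t|\xi|^2\big).
  \end{equation}

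  \textit{(b) implies (c).} By \eqref{eq:cons} and the last assertion of
  Theorem~\ref{thm:exp}, the sum in \eqref{eq:E} vanishes. For $0\le s\le2$
  we obtain
  \[
    \norm{E}\le C\min\{1,\eps|\xi|+\eps t|\xi|^2\}
    \le C\big(\eps(1+t)\big)^{s/2}\langle\xi\rangle^s.
  \]
  Plancherel's theorem gives (c). If $V\supset\ker Q$, the bound for
  $\Phi_{0,0}$ implies that \eqref{eq:reduced} is strongly hyperbolic.

  \textit{(c) implies (a).} Combine the cases $s=0$ and $s=2$ of
  \eqref{eq:rate} with the density of $H^2$ in $L^2$. The convergence
  obtained is uniform on bounded time intervals.

  \textit{(a) implies (b).} Suppose that slow stability fails. By
  Proposition~\ref{prop:kreiss}(iii), there are $\eta_k\to\infty$ and
  $\xi_k$ with $\norm{\Pi e^{t_0H(\xi_k,\eta_k)}J}\to\infty$. The
  multipliers
  $\mathbf 1_{\{|\xi-\xi_k|\le1\}}\Pi e^{t_0H(\xi,\eta_k)}J$ define bounded
  operators on $L^2$ whose norms tend to infinity. By the
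  Banach--Steinhaus theorem, some $U_0\in L^2(\bR^d;V)$ satisfies
  $\limsup_k\norm{u^{1/\eta_k}(t_0)}_{L^2}=\infty$. This contradicts (a).

  Thus \eqref{eq:E} is available. Take $\hat U_0=J\varphi$, with $\varphi$
  continuous and compactly supported. By (a),
  \[
    \sum_{\lambda\in\Lambda\setminus\{0\}}e^{\lambda t_0\eta}\,
    \Phi_{\lambda,0}(t_0,\cdot)\varphi\to0
    \quad\text{in }L^2\text{ as }\eta\to\infty.
  \]
  Fix one $\lambda$, multiply by $e^{-\lambda t_0\eta}$, average over
  $\eta\in[R,2R]$, and let $R\to\infty$. This gives
  $\Phi_{\lambda,0}(t_0,\cdot)\varphi=0$, and hence
  $\Phi_{\lambda,0}(t_0,\cdot)=0$. The $j$th term of the series for
  $\Phi_{\lambda,0}$ is homogeneous of degree $j$ in $\xi$, so each term
  vanishes. This proves \eqref{eq:cons}.
\end{proof}

\subsection{Optimality of the error estimate}

Let $J=I$, and write $\Pi e^{tH(\xi,1/\eps)}=(S_1\ \ S_2)$. Then
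$E=(E_1\ \ S_2)$ with $E_1=S_1-e^{tH_{11}}$, and
$\cE_s=\sup_\xi\langle\xi\rangle^{-s}\norm{E}$. As functions of $t$, the
blocks satisfy $S_1(0)=I$, $S_2(0)=0$, and
\begin{equation}\label{eq:S}
  S_1'=S_1H_{11}+S_2H_{21},\qquad
  S_2'=S_1H_{12}+S_2(\eps^{-1}B-iA_{22}).
\end{equation}

We use the following theorem of C.~Miller \cite{Miller}. If a function of
one variable is definable in the ordered real field expanded by the real
power functions, and is not eventually zero, then it is asymptotic at
$+\infty$ to $cx^r$ for some $c\ne0$ and $r\in\bR$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
  (i) Let $f(t)$ be an entry of $E(t,\xi,\eps)$. It is bounded, so its
  Laplace transform $\tilde f$ is a rational function of degree at most
  $m=2n$, with all poles in $\Re z\le0$. We claim that
  \begin{equation}\label{eq:compare}
    \sup_{0\le t\le1}|f(t)|\asymp\sup_{\Re z\ge1}\Re z\,|\tilde f(z)|,
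  \end{equation}
  with constants depending only on $n$. Lemma~\ref{lem:kreiss} bounds the
  left side by the right side. For the converse, fix $t\in[0,1/m]$. The
  sequence $x_k=f(t+k/m)$ is annihilated by a product of $m$ operators
  $\mathsf T-\zeta$, where $\mathsf T$ is the shift and $|\zeta|\le1$. For
  each of them,
  $|x_k|\le|x_0|+\sum_{l<k}|((\mathsf T-\zeta)x)_l|$. Induction on the
  number of factors gives $|x_k|\le(2+2k)^m\max_{l<m}|x_l|$. Hence
  $|f(t)|\le C(1+t)^m\sup_{[0,1]}|f|$ for all $t\ge0$, and integration
  proves \eqref{eq:compare}.

  Consequently, $\sup_{t\le1}\cE_s(t,\eps)$ is comparable to
  \[
    \sup_{\xi,\ \Re z\ge1}\langle\xi\rangle^{-s}\,\Re z\,
    \big\|\Pi(zI-H(\xi,1/\eps))^{-1}-(zI+iA_{11}(\xi))^{-1}\Pi\big\|,
  \]
  where $z$ ranges over the points at which the inverses exist. This is a
  finite, definable function of $1/\eps$. It is positive because
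  $S_2'(0)=H_{12}\not\equiv0$. Miller's theorem gives the exponent
  $\theta(s)$, and \eqref{eq:rate} gives $\theta(s)\ge\min\{s/2,1\}$.

  Choose $\tau>0$ and $\xi$ with $E(\tau,\xi,1)\ne0$. The identity
  $E(\eps\tau,\xi/\eps,\eps)=E(\tau,\xi,1)$ shows that $\theta(s)\le s$.
  If $\theta(s)>1$, then $E=o(\eps)$ for each fixed $\xi$, uniformly in
  $t\le1$. Integrating the second equation of \eqref{eq:S} and letting
  $\eps\to0$, we get $\int_0^te^{rH_{11}}H_{12}\,\rd r=0$ for all $t\le1$.
  This forces $A_{12}\equiv0$, a contradiction.

  (ii) Now $e^{tH}$ and $e^{tH_{11}}$ are uniformly bounded. We use the
  variables \eqref{eq:scale}. For small $\rho$, the projection
  $P_0(\rho)=\Pi^*\Pi+\cO(\rho)$ of Section~\ref{sec:low} commutes with
  $e^{tH}$. Hence both off-diagonal blocks of $e^{tH}$ are $\cO(\rho)$.
  For the remaining $\rho$ this bound is trivial. Since also
  $\partial_t\Pi e^{tH}=-i\Pi A(\xi)e^{tH}$, we have
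  \begin{equation}\label{eq:S2}
    \norm{S_2}\le C\min\{\rho,\sigma\}.
  \end{equation}

  We introduce a corrector, as in the classical arguments of
  \cite{Kato,Kurtz} and in \cite{BFNPY}. By \eqref{eq:S}, the matrix
  $W=S_1-\eps S_2B^{-1}H_{21}$ satisfies $W(0)=I$ and
  \[
    W'=WH_{11}+\eps(S_1D+S_2\tilde D),\qquad
    \tilde D=B^{-1}H_{21}H_{11}+iA_{22}B^{-1}H_{21}.
  \]
  Therefore,
  \begin{equation}\label{eq:corr}
    E_1(t)=\eps S_2(t)B^{-1}H_{21}
    +\eps\int_0^t\big(S_1(r)D+S_2(r)\tilde D\big)e^{(t-r)H_{11}}\,\rd r.
  \end{equation}
  Both $D$ and $\tilde D$ are $\cO(|\xi|^2)$, so
  \begin{equation}\label{eq:E1}
    \norm{E_1}\le C\rho\sigma=C\eps t|\xi|^2.
  \end{equation}
  Estimates \eqref{eq:S2} and \eqref{eq:E1} prove (ii).

  (iii) Inserting \eqref{eq:S2} and \eqref{eq:E1} into \eqref{eq:corr}, we
  obtain
  \begin{equation}\label{eq:second}
    E_1=\rho\,\cI(\sigma,\omega)+\cO\big(\rho^2(1+\sigma)^2\big),
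  \end{equation}
  where
  \[
    \cI(\sigma,\omega)=\int_0^\sigma e^{-irA_{11}(\omega)}D(\omega)
    e^{-i(\sigma-r)A_{11}(\omega)}\,\rd r.
  \]
  By strong hyperbolicity, $A_{11}(\omega)$ is diagonalizable with real
  eigenvalues.

  Suppose first that $PD(\omega)P\ne0$. Then
  $\norm{P\cI P}=\sigma\norm{PD(\omega)P}$. By \eqref{eq:second}, there
  are $c,\eps_0>0$ such that, in the direction $\omega$,
  \[
    \norm{E_1}\ge c\rho\sigma\qquad
    \text{whenever }\sigma\ge1\text{ and }\rho\sigma\le\eps_0.
  \]
  Let $t\ge1$ and $\eps\le\eps_0$. The choice $|\xi|^2=\eps_0/(\eps t)$
  satisfies both conditions and gives
  $\cE_s\ge c_s\min\{1,\eps t\}^{s/2}$. If $\eps t\le\eps_0$, so does the
  choice $|\xi|=1$, which gives $\cE_s\ge c_s\eps t$. Together these prove
  the lower bound for all $s\ge0$. The upper bound is \eqref{eq:rate},
  applied with the indices $0$ and $\min\{s,2\}$.

  Suppose next that $PD(\omega)P=0$ for all $\omega$ and $P$. Then
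  $\cI(\cdot,\omega)$ is bounded for each fixed $\omega$. Let $\alpha>0$.
  By continuity and compactness of the sphere, there is $h_\alpha$ such
  that each $\omega$ admits $h\in[1,h_\alpha]$ with
  $\norm{\cI(h,\omega)}\le\alpha h$. Let $0<\rho\le\alpha/h_\alpha$ and
  $t_*=h/|\xi|$. Then \eqref{eq:second} gives
  $\norm{E_1(t_*)}\le C\alpha\rho h$, with $C$ independent of $\alpha$.
  The off-diagonal blocks of $e^{tH}$ are $\cO(\rho)$, so
  $S_1(t+t_*)=S_1(t)S_1(t_*)+\cO(\rho^2)$. It follows that
  \[
    \norm{E_1(t+t_*)-E_1(t)e^{t_*H_{11}}}\le C\alpha\rho h.
  \]
  We iterate this at most $\sigma/h$ times, starting from a time in
  $[0,t_*)$, where we use \eqref{eq:E1}. Since the powers of
  $e^{t_*H_{11}}$ are uniformly bounded, we get
  $\norm{E_1(t)}\le Ch_\alpha\rho+C\alpha\rho\sigma$. Combining this with
  \eqref{eq:S2} and the boundedness of $E$, we have for all $\rho$
  \[
    \norm{E}\le C\min\{1,\alpha\rho\sigma\}+C_\alpha\min\{1,\rho\}.
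  \]
  Hence
  $\sup_{t\le1}\cE_s\le C(\alpha\eps)^{s/2}+C_\alpha\eps^{\min\{s,1\}}$.
  As $\alpha$ is arbitrary, the left side is $o(\eps^{s/2})$ for $0<s<2$.
  By (i), this means that $\theta(s)>s/2$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For linear relaxation systems with constant coefficients, the slow
variables converge exactly when the system is slowly stable and
consistent. The first condition is a resolvent bound, and the second is a
finite set of algebraic identities. Neither requires the fast variables to
be bounded. Convergence always comes with the estimate \eqref{eq:rate},
which cannot be improved even among stiffly well-posed systems.

For the degenerate systems in the last assertion of
Theorem~\ref{thm:opt}, we have shown that the exponent $\theta(s)$ exists
and exceeds $s/2$ on $(0,2)$, but we have not computed it. Our method
relies on the Fourier transform and does not address variable coefficients
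or nonlinear systems.

\appendix

\section{Proof of the resolvent criteria}\label{app:kreiss}

\begin{proof}[Proof of Lemma~\ref{lem:kreiss}]
  We follow \cite{LT}. The value $f(t)$ is the sum of the residues of
  $e^{tz}F(z)$, so $tf(t)$ is the sum of the residues of $-e^{tz}F'(z)$.
  Since $F'(z)=\cO(|z|^{-2})$ at infinity,
  \[
    t|f(t)|\le\frac{e}{2\pi}\int_{\bR}|F'(t^{-1}+iy)|\,\rd y.
  \]
  Let $X$ be the supremum of $|F|$ on this line. The real and imaginary
  parts of $y\mapsto F(t^{-1}+iy)$ are real rational functions of degree
  at most $2n$. Each is constant or takes every value at most $2n$ times,
  so each has total variation at most $4nX$. The integral is therefore at
  most $8nX$, and the lemma follows from $e<\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kreiss}]
  The Laplace transform shows that (i) implies (ii). Conversely, (ii) and
  Lemma~\ref{lem:kreiss} bound $Le^{\tau H(\xi,1)}J$ uniformly in $\tau>0$
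  and $\xi$. This gives (i) by homogeneity when $\eta>0$, and by
  continuity when $\eta=0$. Clearly (i) implies (iii).

  Assume (iii), with bound $K$. Fix a unit vector $\omega$, and let
  $f(\tau,\rho)$ be an entry of $Le^{\tau H_\rho}J$, where
  $H_\rho=Q-i\rho A(\omega)$. Then $|f|\le K$ for $\tau\ge\eta_0$ and
  $\rho\in\bR$. The Laplace transform of $f$ is a fraction over $\bC$ with
  denominator $\det(zI-H_\rho)$. Reduce it by Lemma~\ref{lem:reduce}, and
  let $z_1,\dots,z_m$ be the roots of the new denominator. For each real
  $\rho$, the function $f(\cdot,\rho)$ is bounded on $[0,\infty)$. Hence
  $\Re z_j\le0$ for real $\rho$ outside a discrete set, and by continuity
  for all real $\rho$.

  The sum $\sum_jz_j$ is entire in $\rho$ and bounded by $n\norm{H_\rho}$,
  so it is affine. Its real part is nonpositive on $\bR$, and is therefore
  constant there. Evaluating at $\rho=0$ gives
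  $\sum_j\Re z_j\ge-n\norm{Q}$ for all real $\rho$.

  Let $\mathsf T$ be the shift by $\eta_0$ in $\tau$. The operator
  $\prod_j(\mathsf T-e^{\eta_0z_j})$ annihilates $f(\cdot,\rho)$.
  Expanding the product and solving for the unshifted term, we obtain
  \[
    |f(\tau,\rho)|\le2^ne^{n\eta_0\norm{Q}}K,\qquad\tau\ge0,\quad\rho\in\bR.
  \]
  This bound is independent of $\omega$, and (i) follows as before.
\end{proof}

\section{Discussions of the stability conditions}\label{app:ex}

In all three examples $d=1$, $V=\bC^n$, $\eta=1/\eps$, and $u$ is scalar.

\begin{example}[Stiff well-posedness does not imply \eqref{eq:F2}]
  \label{ex:F2}
  Let
  \[
    A_1=\begin{pmatrix}0&1&0\\3/2&0&1\\0&-1/2&0\end{pmatrix},\qquad
    Q=\diag(0,-1,-1).
  \]
  The block $A_{1,22}$ has eigenvalues $\pm i/\sqrt2$, so \eqref{eq:F2}
  fails. On the other hand,
  \[
    \det(zI-H(\xi,1))=z^3+2z^2+(1+\xi^2)z+\tfrac32\xi^2.
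  \]
  By the Routh--Hurwitz criterion, all roots have negative real parts when
  $\xi\ne0$. Thus $e^{tH(\xi,1)}$ is bounded for $t\ge0$, locally
  uniformly in $\xi\ne0$. Near $\xi=0$, one eigenvalue is simple and the
  other two stay near $-1$, so the bound persists. For large $|\xi|$, the
  eigenvalues are simple and their spectral projections are bounded,
  because $A_1$ has the distinct eigenvalues $0,\pm1$. Hence the system is
  stiffly well-posed. Here $D=-\frac32\xi^2$, so
  Theorem~\ref{thm:opt}(iii) gives the exact order of its error.
\end{example}

\begin{example}[Convergence with unbounded fast variables]\label{ex:weak}
  Consider
  \begin{align*}
    (\partial_t-\partial_x)u+\partial_xv_1&=0,&
    (\partial_t+\partial_x)v_1&=\eta(v_2-v_1),\\
    \partial_tv_2+\partial_xv_3&=-\eta v_2,&
    \partial_tv_3&=-\eta v_3.
  \end{align*}
  The matrix $e^{tH}$ has the entry $-i\xi te^{-\eta t}$, so the system is
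  not stiffly well-posed. With $a=z-i\xi$, $b=z+1+i\xi$ and $c=z+1$,
  \[
    \Pi(zI-H(\xi,1))^{-1}=
    \Big(\frac1a,\ \frac{-i\xi}{ab},\ \frac{-i\xi}{abc},\
    \frac{-\xi^2}{abc^2}\Big).
  \]
  For $z\in\bH$, each of $|a|,|b|,|c|$ is at least $\Re z$, at most one of
  them is less than $|\xi|/2$, and $|c|\ge1$. Hence \eqref{eq:res} holds.
  Since $\spec(B)=\{-1\}$, the system is consistent, and \eqref{eq:rate}
  follows. For $\xi\ne0$, the four entries are linearly independent
  functions of $z$. Thus no component of the data is invisible to $u$.
\end{example}

\begin{example}[The role of consistency]\label{ex:cons}
  For $\alpha\in\bR$, consider the following system for
  $(u,w_+,w_-,y_1,y_2)$:
  \begin{align*}
    \partial_tu+\partial_x(w_++\alpha w_-)&=0,&
    (\partial_t\pm\partial_x)w_\pm&=\eta(y_1-iy_2-w_\pm),\\
    \partial_ty_1&=\eta(iy_1+y_2),&
    (\partial_t+\partial_x)y_2&=i\eta y_2.
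  \end{align*}
  It is strongly hyperbolic. It is not stiffly well-posed, because $B$ has
  a Jordan block at $i$. With $q_\pm=z+1\pm i\xi$ and
  $b=q_+^{-1}+\alpha q_-^{-1}$, the row $\Pi(zI-H(\xi,1))^{-1}$ equals
  \[
    \Big(\frac1z,\ \frac{-i\xi}{zq_+},\ \frac{-i\alpha\xi}{zq_-},\
    \frac{-i\xi b}{z(z-i)},\ \frac{-\xi b}{(z-i)(z-i+i\xi)}\Big).
  \]
  For $z\in\bH$ and $\lambda\in\{0,i\}$, we have
  $|q_\pm|\ge\max\{1,\Re z\}$ and
  \[
    |\xi|\le3|q_\pm|+|z-\lambda|,\qquad1\le|z|+|z-i|,\qquad
    |\xi|\le|z-i|+|z-i+i\xi|.
  \]
  These inequalities give \eqref{eq:res}, so the system is slowly stable
  for every $\alpha$. Only the last entry contributes to \eqref{eq:cons}.
  For $j\ge1$, its contribution is a nonzero multiple of
  $(1+\alpha)\xi^j$. By Theorem~\ref{thm:main}, the slow variable
  converges to $\breve u$ for all $L^2$ data if and only if $\alpha=-1$.
  Separating real and imaginary parts gives an example with real
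  coefficients.
\end{example}

\end{document}
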